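# Sum-free subsets of the lattice cube: extremal sets, sharp stability and counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and all large $n$ we determine exactly the largest sum-free subsets of $\{1,\dots,n\}^d$. For $d=2$ they are Cameron's stripes, of size $\lfloor 3n(n+1)/5\rfloor$. For $d\ge3$ they are slabs together with parts of the boundary of the cube. We extend the shape theorem of Liu, Wang, Wilkes and Yang to all dimensions, with error terms of optimal order. We also prove the Elsholtz–Rackham conjecture on the number of sum-free subsets in all dimensions.

## 1. Introduction

A set is *sum-free* if it has no solution of $x+y=z$, where $x=y$ is allowed. Write $[n]=\{1,\dots,n\}$ and $s(x)=\sum_i x_i$. Let $\mathrm{ex}_d(n)$ be the largest size of a sum-free subset of $[n]^d$.

Let $f_k$ be the density of a sum of $k$ independent uniform variables on $[0,1]$. Let $\sigma=\sigma_d$ be the unique solution of $f_d(\sigma)=2f_d(2\sigma)$ in $(d/3,d/2)$. It maximises $\int_\sigma^{2\sigma}f_d$, and we call the maximum $c_d$. Thus $\sigma_2=4/5$ and $c_2=3/5$.

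### Previous results

Cameron [C] showed that $\mathrm{ex}_2(n)\ge\lfloor3n(n+1)/5\rfloor$, and Elsholtz and Rackham [ER] proved $\mathrm{ex}_2(n)=\frac35n^2+O(n)$. Lepsveridze and Sun [LS] found the limiting density for $d=3,4$. Keevash and Lim [KL] then proved
$$\mathrm{ex}_d(n)=c_dn^d+O(n^{d-1})\quad\text{for every }d.$$
The known structural result is two-dimensional.

**Theorem A** (Liu, Wang, Wilkes and Yang [LWWY]). *For every $\gamma>0$ there is $\delta>0$ such that, for large $n$, every sum-free $S\subseteq[n]^2$ with $|S|>(\frac35-\delta)n^2$ lies in the stripe $(\frac45-\gamma)n\le s(x)<(\frac85+\gamma)n$.*

Elsholtz and Rackham conjectured that $[n]^d$ has $2^{c_dn^d+O(n^{d-1})}$ sum-free subsets. Ghosal [G] proved this for $d=2$. To my knowledge, stability and the counting conjecture were open for all $d\ge3$, and the exact value of $\mathrm{ex}_d(n)$ for large $n$ was open for all $d\ge2$.

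### New results

For a positive integer $u$ put
$$L_u=\{x\in[n-1]^d:s(x)<u\},\qquad H_u=\{z\in\{2,\dots,n\}^d:s(z)\ge2u\},$$
$$S_u=[n]^d\setminus(L_u\cup H_u).$$
If $x+y=z$ in $[n]^d$, then $x,y\in[n-1]^d$ and $z\in\{2,\dots,n\}^d$. Hence $S_u$ is sum-free.

Throughout, $d\ge2$ is fixed and $n\ge n_0(d)$. Positive constants $c,C$, and those implicit in $O$, $\lesssim$ and $\asymp$, depend only on $d$ unless stated otherwise.

**Theorem 1 (extremal sets).** *If $S\subseteq[n]^d$ is sum-free and $|S|\ge\mathrm{ex}_d(n)-cn^{d-1}$, then for some $u$,*
$$|S\triangle S_u|\le C\,(|S_u|-|S|).$$
*In particular $\mathrm{ex}_d(n)=\max_u|S_u|$, and every largest sum-free set is some $S_u$, with $u=\sigma n+O(1)$. Moreover*
$$\mathrm{ex}_d(n)=c_dn^d+b_dn^{d-1}+O(n^{d-2}),\qquad b_d=d(1-c_d)-\tfrac{d-1}2f_d(2\sigma).$$
*For $d=2$ we also have $S\subseteq S_u=\{x:u\le s(x)<2u\}$, and $\mathrm{ex}_2(n)=\lfloor3n(n+1)/5\rfloor$.*

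Put $\Pi_-(x)=\prod_i\frac{n-x_i}n$ and $\Pi_+(x)=\prod_i\frac{x_i-1}n$, and read $\delta/0$ as $\infty$.

**Theorem 2 (sharp stability).** *Let $\delta\ge n^{-2}$, and let $S\subseteq[n]^d$ be sum-free with $|S|\ge\mathrm{ex}_d(n)-\delta n^d$. Then $|S\triangle S_{\lfloor\sigma n\rfloor}|\le C\sqrt\delta\,n^d$, and every $x\in S$ satisfies*
$$\sigma-C\sqrt\delta-\frac{C\delta}{\Pi_-(x)}\ \le\ \frac{s(x)}n\ \le\ 2\sigma+C\sqrt\delta+\frac{C\delta}{\Pi_+(x)}.$$
*For $d=2$ the terms containing $\Pi_\pm$ can be omitted.*

So in the plane, a sum-free set of size at least $\mathrm{ex}_2(n)-k$ lies within distance $O(\sqrt{k+1})$ of the stripe $\frac45n\le s(x)\le\frac85n$. Each error term has the right order (Section 5). For $d\ge3$ the literal analogue of Theorem A is false, since $\sigma>1$ and every $S_u$ contains $(n,1,\dots,1)$.

**Theorem 3 (counting).** *The number of sum-free subsets of $[n]^d$ is $2^{c_dn^d+O(n^{d-1})}$.*

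We use the weighted fibre inequalities of [LS] and the coupling theorem of [KL]. For $d=2$ we also use Theorem A with $\gamma=0.1$. The main new tool is Theorem 5, a rigidity theorem for the couplings that holds up to the boundary of the cube. Its proof uses compactness, so $n_0(d)$ is not explicit.

## 2. Preliminaries

For $k\ge2$, the function $f_k$ is Lipschitz, log-concave, symmetric about $k/2$, and strictly increasing on $[0,k/2]$. By inclusion–exclusion, uniformly in the integer $t$,
$$|\{x\in\{0,\dots,m\}^k:s(x)=t\}|=m^{k-1}f_k(t/m)+O(m^{k-2}).\tag{1}$$

If the reals $\gamma_1,\dots,\gamma_k$ have integer sum, their *random rounding* is the sequence
$$\lfloor\gamma_1+\dots+\gamma_i+U\rfloor-\lfloor\gamma_1+\dots+\gamma_{i-1}+U\rfloor,$$
with $U$ uniform on $[0,1)$. It has the same sum. Its $i$th term lies in $\{\lfloor\gamma_i\rfloor,\lceil\gamma_i\rceil\}$ and has mean $\gamma_i$.

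The next lemma is a variant of [KL, Lemma 3.1]. We give a proof that needs no computer.

**Lemma 4.** *Let $d\ge3$ and $f=f_{d-1}$. Then $\sigma<3d/8$, and $d-2\sigma>1$ if $d\ge4$. Also*
$$\Psi(t):=\frac{2f(|2t-3\sigma+1|)+4f(2t)}{f(t)}<1\qquad(\sigma\le t\le2\sigma-1).$$

*Proof.* For $d=3$ we have $\sigma=(15-\sqrt{15})/10=1.112\ldots$. The numerator is below $0.23$ and the denominator is above $0.77$.

Let $d\ge4$. For $0<t\le(d-1)/2$, the function $g_t(x)=f(t-x)/f_d(t)$ is a nonincreasing log-concave density on $[0,1]$ with mean $t/d$. Hence
$$\frac12-\frac td=\int_0^1-g_t'(x)\frac{x(1-x)}2\,dx\le\frac{g_t(0)-g_t(1)}8=\frac{f_d'(t)}{8f_d(t)}.$$
Integrating gives $\ln\big(f_d(0.37d)/f_d(0.26d)\big)\ge0.1628d$, so this ratio exceeds $2$ for $d\ge5$. It does so for $d=4$ too, as $1.48^3-4(0.48)^3>2(1.04)^3$. Therefore $\sigma<0.37d$, which gives the first two claims.

We claim that $g=g_{0.37d}$ has $g(0)>4g(1)$. Suppose not. Let $ae^{-Lx}$ be the exponential that agrees with $g$ at $0.37$ and at $1$. It lies above $g$ on $[0,0.37]$ and below $g$ on $[0.37,1]$.

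- If $L\le1.5$, the density proportional to $e^{-Lx}$ on $[0,1]$ has mean above $0.379$. So $\int(x-0.37)g>0$.
- If $L>1.5$, the positive part of that integral is at least $g(1)\int_0^{0.63}ye^{1.5(0.63-y)}dy>0.278\,g(1)$. The negative part is at most $2(0.37)^2g(1)<0.274\,g(1)$.

Both cases contradict the fact that $g$ has mean $0.37$. By log-concavity, $f(t)>4f(t-1)$ for all $0<t\le0.37d$.

Put $\sigma'=d-2\sigma$. The ratio $f(\sigma'-x)/f(\sigma-x)$ is nonincreasing in $x$, and $f_d(\sigma')=f_d(\sigma)/2$. So $f(\sigma')\ge f(\sigma)/2$, while $f(\sigma'-x)\le f(\sigma-x)/2$ for $x\ge1$.

Let $0\le r\le\sigma-1$. At $t=\sigma+r/2$ the numerator of $\Psi$ is
$$2f(\sigma-1-r)+4f(\sigma'-1-r)\le4f(\sigma-1-r)<f(\sigma-r)\le f(t),$$
where the last step uses $2\sigma\le d-1$. At $t=2\sigma-1-r/2$ we have $2t>d-1$. The numerator is then at most $2f(\sigma-1)<f(\sigma')=f(2\sigma-1)\le f(t)$. ∎

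## 3. Rigidity

Let $a_1,a_2,a_3$ be nonnegative integers with sum $dm$. A *table* is a $3\times d$ matrix of nonnegative integers with row sums $a_j$ and all column sums $m$. Let $\Omega$ be the set of tables. Row $j$ lies in the layer $\Lambda_j=\{x\in\{0,\dots,m\}^d:s(x)=a_j\}$, whose centre is $\bar x_j=(a_j/d)\mathbf 1$. A *coupling* is a probability measure on $\Omega$ under which each row is uniform on its layer.

**Theorem B** (Keevash and Lim [KL, Theorem 1.5]). *A coupling exists for all $d\ge1$, all $m$ and all such $a_1,a_2,a_3$.*

For a triple $h$ of functions $h_j:\Lambda_j\to\mathbb R$ define
$$\Delta_h(x,y,w)=h_1(x)+h_2(y)+h_3(w),\qquad\varepsilon(h)=\sum_j\mathbb E\,h_j,\qquad\|h\|=\sum_j\mathbb E|h_j|,$$
with uniform averages. Call $h$ *feasible* if $\Delta_h\ge0$ on $\Omega$. Then $\varepsilon(h)=\int\Delta_h\,d\pi\ge0$ for every coupling $\pi$. Call $\ell$ *trivial* if $\ell_j(x)=\lambda\cdot(x-\bar x_j)+\tau_j$ with $\sum\tau_j=0$. Then $\Delta_\ell=0$ and $\varepsilon(\ell)=0$.

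**Theorem 5.** *Suppose that either $d=2$ and $\max a_j\le(1-\kappa)m$ for a fixed $\kappa>0$, or $d\ge3$ and $\max a_j\le3dm/8$. There is $C=C(d,\kappa)$ such that, for large $m$:*

*(a) for every feasible $h$ there is a trivial $\ell$ with $\|h-\ell\|\le C\varepsilon(h)$;*

*(b) if $\nu$ is a measure on $\Omega$ whose three marginals are bounded by the uniform probability measures, then some coupling satisfies $\pi\ge\nu/C$.*

*Proof.* Part (a) implies (b). Indeed $\int\Delta_h\,d\nu\le\|h-\ell\|\le C\varepsilon(h)$ for all feasible $h$. By Farkas' lemma there is a measure $\nu'\ge0$ such that $\varepsilon(h)=\int\Delta_h\,d(\nu'+\nu/C)$ for every $h$. This says that $\nu'+\nu/C$ is a coupling.

Suppose (a) fails. Then there is a sequence of instances with $m\to\infty$ and $a_j/m\to\alpha_j>0$, and of feasible $h$ with
$$\|h\|=\min_{\ell\text{ trivial}}\|h-\ell\|=1,\qquad\varepsilon(h)\to0.$$
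Since $\|h-\ell\|=\varepsilon(h)+2\|(h-\ell)^-\|$, it suffices to find trivial $\ell$ for which the negative part $(h-\ell)^-$ tends to $0$ in norm along a subsequence.

A *real table* has nonnegative real entries, row sums $\alpha_j$ and column sums $1$. Call it *quiet* if $m^{2-2d}\sum_{\Omega\cap mV}\Delta_h\to0$ for some neighbourhood $V$ of it. Call a real $j$th row *null* if $m^{1-d}\sum_{\Lambda_j\cap mV}|h_j-\ell_j|\to0$ for some neighbourhood $V$ of it.

**Step 1: a local statement.** *Let $U$ be a nonempty, convex, relatively open set of quiet real tables with positive entries. Along a subsequence, there are uniformly bounded trivial $\ell$ such that all rows of all tables in $U$ are null.*

Parametrise rows by their first $d-1$ coordinates, and fix $(x_0,y_0,w_0)\in U$. For $x/m$ near $x_0$, average the identity
$$h_1(x)=\Delta_h(x,y,m\mathbf 1-x-y)-h_2(y)-h_3(m\mathbf 1-x-y)$$
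over $y$, weighted by a smooth bump function of $y/m$ supported near $y_0$. The first term tends to $0$ in $L^1$. The others are bounded and uniformly Lipschitz in $x/m$, since $\|h\|=1$. The same argument applies to $h_2$ and $h_3$.

By Arzelà–Ascoli and diagonalisation, the rescaled $h_j$ converge locally in $L^1$, along a subsequence, to continuous functions $G_j$ on the projections of $U$. These satisfy $G_1(x)+G_2(y)+G_3(\mathbf 1-x-y)=0$ on $U$. Mixed distributional derivatives show that the $G_j$ are affine, and then they have a common linear part. Rescaling them gives $\ell$.

**Step 2: the case $d=2$.** Every row extends to at least $\kappa m$ tables. Averaging $\Delta_h\ge0$ over these gives $h_j\ge-K$ for a constant $K$.

The $\alpha_j$ satisfy the strict triangle inequalities. Choose $v_j\in\mathbb R^3$ with $|v_j|=\alpha_j/2$ and $\sum v_j=0$, and let $\Theta$ be uniform on the unit sphere. Consider the real table with first column $(\alpha_j/2+\Theta\cdot v_j)_j$. By Archimedes' theorem its rows are uniform. Its law has a density bounded below on an open ellipse $U$, which projects onto each interval $(0,\alpha_j)$.

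Shrink this law about its centre by a factor $1-\eta$, mollify it slightly, and discretise. For large $m$ we get a probability measure $\nu_\eta$ on $\Omega$ whose marginals are at most $1+2\eta$ times uniform. Since $h_j+K\ge0$,
$$\int\Delta_h\,d\nu_\eta\le(1+2\eta)(\varepsilon(h)+3K)-3K\longrightarrow6K\eta.$$
On any given compact subset of $U$, and for small $\eta$, the atoms of $\nu_\eta$ are at least $cm^{-2}$, with $c$ independent of $\eta$. So every table in $U$ is quiet.

By Step 1, $h_j-\ell_j\to0$ in $L^1$ on compact subsets of $(0,\alpha_j)$. These functions are uniformly bounded below, so $\|(h-\ell)^-\|\to0$. This proves (a) and (b) for $d=2$. In particular, when $d=2$ and $\max a_j\le(1-\kappa)m$,
$$\text{some coupling has every atom at least }c(\kappa)m^{-2}.\tag{2}$$

**Step 3: balancing two columns.** *Fix $0<\eta<1$. For large $m$ and any row sums $b_j$, some coupling of two-column tables gives probability at least $c(\eta)$ to the event that the columns differ by at most $\eta m$ in each entry.*

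Choose $\kappa$ small in terms of $\eta$. If $\max b_j\le(1-\kappa)m$, use (2). Otherwise say $b_1=\max b_j>(1-\kappa)m$, and take any coupling.

Let $\xi_j$ be the difference of the two entries in row $j$, so that $\sum\xi_j=0$. It is uniform on $\{-l_j,-l_j+2,\dots,l_j\}$, where $l_j=\min(b_j,2m-b_j)$. Its standard deviation is $e_j=l_j/\sqrt3+O(1)$, and $l_2+l_3-l_1\le2\kappa m$. We may assume $e_2+e_3>0$. Put $\theta=e_2/(e_2+e_3)$ and $\zeta=(1-\theta)\xi_2-\theta\xi_3$. Then
$$\mathbb E\zeta^2=\theta(1-\theta)\big((e_2+e_3)^2-e_1^2\big)=O(\kappa m^2+m).$$
Also $\mathbb P(|\xi_1|\le\eta m/2)\ge\eta/3$. By Chebyshev's inequality, $|\xi_1|,|\zeta|\le\eta m/2$ with probability at least $\eta/6$. Finally $\xi_2=\zeta-\theta\xi_1$ and $\xi_3=-\zeta-(1-\theta)\xi_1$.

**Step 4: a well-spread coupling for $d\ge3$.** Let $V_0$ be the set of tables whose rows are within $m/(20d)$ of their centres in sup norm. Fix a sequence of $N=N(d)$ pairs of columns such that averaging these pairs in turn brings any table within $m/(40d)$ of the centre. Put $\eta=1/(40dN)$.

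Define a Markov chain on $\Omega$ as follows. Choose a uniformly random pair of columns, and resample it from a two-column coupling with the same row sums. Use the coupling of Step 3, averaged with that of (2) whenever the three row sums are at most $0.98m$. Each row by itself follows a symmetric irreducible chain on its layer. Hence any stationary measure $\pi$ is a coupling.

Averaging does not increase errors in sup norm. So by Step 3, from any state the chain is in $V_0$ after $N$ steps with probability $\gtrsim1$. Thus $\pi(V_0)\gtrsim1$.

Any table in $V_0$ can be changed into any other by moves on the pairs $(1,2),\dots,(d-1,d)$, fixing one column at a time. All entries stay within $m/10$ of their central values, which lie in $[m/4,3m/8]$. So each move has probability $\gtrsim m^{-2}$. Therefore $\pi\gtrsim m^{2-2d}$ at every point of $V_0$.

Call a real table *good* if there are a neighbourhood $V$ and $c_V>0$ such that $\pi\ge c_Vm^{2-2d}$ on $\Omega\cap mV$ for large $m$. Good tables are quiet, and all tables near the centre are good. Goodness propagates by the following rule.

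> Suppose two columns of a real table $\omega$ have all three row sums in $(0,0.98)$, and averaging them gives a good table $\bar\omega$. Then $\omega$ is good.

Indeed, each table near $m\omega$ is reached in one step from $\gtrsim m^2$ tables near $m\bar\omega$, each time with probability $\gtrsim m^{-2}$. Here and in Step 5, local constants may depend on the real table.

**Step 5: reaching the boundary.** Put $p_j=\alpha_j/d\in[1/4,3/8]$. For a real $j$th row $x$, let $T_j(x)$ be the real table with row $j$ equal to $x$ and other rows
$$\frac{p_i}{1-p_j}(\mathbf 1-x)\qquad(i\ne j).$$
The coefficients lie in $[2/5,3/5]$. So the other rows lie in the sets $K_i=\{y\in[0,3/5]^d:s(y)=\alpha_i\}$. Their distances from their centres are at most $3/5$ times that of $x$.

Let $x\in K_j$, and consider the columns holding its largest and smallest entries. Their sum in row $j$ lies between $p_j$ and $\frac35+\frac38=\frac{39}{40}$. In the other rows of $T_j(x)$ it is positive and at most $p_i(2-p_j)/(1-p_j)\le\frac{39}{40}$. Averaging these columns gives $T_j(x')$ with $x'\in K_j$. Repeating this converges to the centre. By the rule, $T_j(x)$ is good for every $x\in K_j$.

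Apply Step 1 near the central table to obtain $\ell$. All rows near the centres are null. Suppose that $x\in K_j$ and that the other two rows of $T_j(x)$ are null. Those rows have positive entries, so each lattice row near $mx$ has $\gtrsim m^{d-1}$ completions near $mT_j(x)$. Averaging
$$|h_j-\ell_j|\le\Delta_h+\sum_{i\ne j}|h_i-\ell_i|$$
over them shows that $x$ is null. By induction using the contraction factor $3/5$, every point of $K_1,K_2,K_3$ is null. By compactness, $h_j-\ell_j\to0$ in $L^1$ on a neighbourhood of $K_j$.

Finally let $x\in\Lambda_j$ be arbitrary. Round $\frac{a_i}{dm-a_j}(m\mathbf 1-x)$ for one $i\ne j$, preserving its sum. This determines a table $\widehat T_j(x)$. Any given row occurs in $O(1)$ of these tables. After rescaling, the other two rows of $\widehat T_j(x)$ are within $o(1)$ of their sets $K_i$. By feasibility, $(h_j-\ell_j)^-(x)$ is at most the sum of $|h_i-\ell_i|$ over those two rows. Summing over $x$ gives $\|(h-\ell)^-\|\to0$. ∎

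## 4. Fibres and weights

Fix an integer $u$ with $\rho:=1+|u-\sigma n|\le n^{2/3}$, and put $q=n-1$.

We partition $[n]^d$ into *cells*. For $d\ge3$ the cells are the fibres $\{v\}\times[n]$, and both $v^-$ and $v^+$ denote this fibre. For $d=2$ we cut each fibre into two cells: $v^-$, where $s\le1.2n$, and $v^+$, where $s>1.2n$. No cell meets both $L_u$ and $H_u$. For a cell $F$ put $g^*(F)=|F\setminus S_u|$.

Let $P=[n-1]^{d-1}$ and $Q=\{2,\dots,n\}^{d-1}$. A *triple* is $(x^-,y^-,z^+)$ with $x,y\in P$ and $z=x+y\in Q$. Define the sets of *level* $i$ by
$$P_i=\{x^-:x\in P,\ u-1-s(x)=i\},\qquad Q_i=\{z^+:z\in Q,\ s(z)+n+1-2u=i\}.$$
The three levels in a triple sum to $q$. The numbers $|x^-\cap L_u|$ and $|z^+\cap H_u|$ are the levels truncated to $[0,q]$, and the three truncated levels sum to at least $q$. Call a triple *tight* if its values of $g^*$ sum to $q$. Its first two cells then avoid $H_u$, and its third avoids $L_u$.

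We use four families of cells:

- $B=\bigcup_{0\le i<q}P_i$ and $D=\bigcup_{0<i\le q}Q_i$.
- $A$ consists of the cells outside $B\cup D$ with $g^*>0$. It is empty for $d=2$.
- $\mathcal Z$ consists of the cells with $g^*=0$, except that for $d=2$ we leave out the single cell of $P_0$.

Each cell of $B$ contains one point of $[n-1]^d$ with $s=u$. Each cell of $D$ contains one point of $\{2,\dots,n\}^d$ with $s=2u$. Apply $(x,y,z)\mapsto(x-\mathbf 1,y-\mathbf 1,n\mathbf 1-z)$ to these points. This identifies the triples in $B\times B\times D$ with the tables for $m=n-2$ and $a=(u-d,u-d,dn-2u)$. Theorem 5 applies to these tables, by Lemma 4 when $d\ge3$. By (1), $|D|\asymp n^{d-1}$ and $2|D|/|B|=1+O(\rho/n)$.

The following refines the weights of [LS, KL]. For an exact result we need the weight to be nearly correct on every single cell outside $\mathcal Z$.

**Proposition 6.** *For every coupling $\pi$ of these tables there is a measure $\mu\ge c|D|\pi$ on tight triples with the following properties. Let the weight $W(F)$ be the mass of the triples containing $F$, counted with multiplicity.*

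*(i) $W\le1-c$ on $\mathcal Z$.*

*(ii) $\max_{F\notin\mathcal Z}|W(F)-1|=o(1)$ and $\sum_{F\notin\mathcal Z}|W(F)-1|\lesssim\rho n^{d-2}$.*

*(iii) Each $F\in A$ gets weight at least $1/3$ from triples whose other two cells lie in $\mathcal Z$.*

*Proof.* For $d=2$ take $\mu=|D|\pi$. Let $d\ge3$, $f=f_{d-1}$ and $\bar u=u/n$. By (1),
$$|P_i|=n^{d-2}f(\bar u-i/q)+O(n^{d-3}),\qquad|Q_i|=n^{d-2}f(d-2\bar u-i/q)+O(n^{d-3}).$$
For $0\le i\le q$ these are $\asymp n^{d-2}$, except that for $d=3$ we have $|Q_i|=(3n-2u+2-i)_+$. For $d=3$ and $i\ge0$, call $Q_i$ *small* if $|Q_i|\le n^{1/4}$.

A *type* is $(i,j,k)$ with $i+j+k=q$ and $P_i,P_j,Q_k$ nonempty. Theorem B in dimension $d-1$ gives a law on triples with uniform marginals on these three sets. To give mass to a type means to add that multiple of this law. Fix a small constant $\theta>0$. We build $\mu$ in three parts.

*Part 1* is $\theta|D|\pi$.

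*Part 2.* Take a weak limit of the rescaled last column in Theorem B. This gives random variables $\xi_1,\xi_2,\xi_3\in[0,1]$ with sum $1$ and densities $f(\alpha_j-x)/f_d(\alpha_j)$, where $\alpha=(\bar u,\bar u,d-2\bar u)$. Randomly round $(q\xi_1,q\xi_2,q\xi_3)$. Give each outcome $(i,j,k)$ mass $(1-\theta)|D|$ times its probability.

The rounding of $q\xi_j$ equals $i$ with probability $\mathbb E(1-|q\xi_j-i|)_+$. So for $0<i<q$, the set $P_i$ receives total weight $(1-\theta)|P_i|+O(\rho n^{d-3})$, and $Q_i$ receives $(1-\theta)|Q_i|+O(n^{d-3})$. For $i\in\{0,q\}$ the main terms are halved. When $d=3$ we discard the outcomes with $Q_k$ small. Their total mass is $O(n^{1/2})$.

*Part 3.* Consider each nonempty $P_i$ or $Q_i$ with $i\ge q$, and each nonempty small $Q_i$. Its cells so far have a common weight of at most $\frac12+O(\theta)+o(1)$. Raise this weight to exactly $1$, using types whose other two levels are $\lfloor(q-i)/2\rfloor$ and $\lceil(q-i)/2\rceil$, in both orders equally.

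For small $Q_i$ the other levels lie in $(0,q)$, and the total mass added is $O(n^{1/2})$. For $i\ge q$ the other levels are at most $0$. The cells $v^-$ used there have $s(v)\le\frac{3\bar u-1}2n+O(1)$, and the cells $v^+$ have $s(v)\ge\frac{3\bar u-1}2n-O(1)$. Since $\sigma>1$, they all lie in $\mathcal Z$. Thus all triples used are tight, and (ii) and (iii) hold.

It remains to check (i). For $j<0$, the set $P_j$ receives $2|P_{q-2j}|+4|Q_{q-2j}|+O(n^{d-3})$, and $Q_j$ receives $2|P_{q-2j}|+O(n^{d-3})$. So a cell of $\mathcal Z\setminus(P_0\cup Q_0)$ with positive weight and $s(v)=tn$ has weight at most $\Psi(t)+o(1)$.

For a cell of $P_0\cup Q_0$, Parts 1 and 2 contribute $\frac12+O(\theta)+o(1)$. Part 3 contributes only through $i=q$ and $i=q+1$, each with coefficient $\frac12+O(\theta)+o(1)$. The total is at most $\frac12+\frac12\Psi(t)+O(\theta)+o(1)$. Lemma 4 and continuity now give (i), for small $\theta$. ∎

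Now let $S$ be sum-free. If $d=2$, assume that $0.7n\le s\le1.7n$ on $S$. Put
$$g(F)=|F\setminus S|,\qquad h=g-g^*,\qquad\Delta(x^-,y^-,z^+)=g(x^-)+g(y^-)+g(z^+)-q.$$
On a tight triple, $\Delta$ is the sum of the three values of $h$.

The *height* of a point is its last coordinate. Let $b^-(F)$ count the points of $F\setminus S$ of height greater than $g(F)$. Let $b^+(F)$ count those of height at most $n-g(F)$. The next lemma sharpens the fibre inequality of [LS].

**Lemma 7.** *For every triple, $\Delta\ge\max\{b^-(x^-),\,b^-(y^-),\,b^+(z^+)\}\ge0$.*

*Proof.* Let $X,Y,Z$ be the complements in $[n]$ of the sets of heights of $x^-\setminus S$, $y^-\setminus S$ and $z^+\setminus S$. Then $(X+Y)\cap Z=\emptyset$. For $d\ge3$ this is sum-freeness. For $d=2$, note also that a sum of two corresponding points has $s\ge1.4n$, and has $s>1.9n$ unless both points lie in $S$.

If $X$ is empty, then $\Delta\ge0=b^-(x^-)$. Otherwise let $a=\min X$. For each $t\in[n-a]$, either $t\notin Y$ or $a+t\notin Z$. Hence $\Delta\ge g(x^-)-(a-1)$. This is the number of missing heights above $a$, which is at least $b^-(x^-)$. The same holds for $Y$. For $Z$, argue in the same way, pairing $t$ with $\max Z-t$. ∎

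For $F\in A\cup B\cup D$, let $b(F)=b^+(F)$ if $F$ meets $H_u$, and $b(F)=b^-(F)$ otherwise. Take $\mu$ from Proposition 6, for any coupling $\pi$, and define
$$\mathcal E=\int\Delta\,d\mu+\sum_{F\in\mathcal Z}h(F).$$
All terms are nonnegative.

**Proposition 8.** *There are $\lambda\in\mathbb R^{d-1}$ and $\tau\in\mathbb R$ with the following properties. Put $\varphi(v)=\lambda\cdot v+\tau$, $\psi(v)=-\lambda\cdot v-2\tau$ and $M=n\|\lambda\|_\infty+|\tau|$. Let $\ell$ equal $\varphi$ on $B$, $\psi$ on $D$, and $0$ on all other cells. Then*
$$\sum_F|h(F)-\ell(F)|+\sum_{F\in A\cup B\cup D}b(F)\lesssim\mathcal E,\tag{3}$$
$$|S\triangle S_u|\lesssim\mathcal E+Mn^{d-1},\tag{4}$$
$$c\,\mathcal E\le|S_u|-|S|+C\rho Mn^{d-2},\tag{5}$$
$$M^2n^{d-2}\lesssim\mathcal E+n^{d-2}.\tag{6}$$

*Proof.* By Lemma 7, $(h|_B,h|_B,h|_D)$ is feasible, and its $\varepsilon$ is $O(\mathcal E/|D|)$. Apply Theorem 5(a) and average the first two affine functions. This gives $\varphi,\psi$ with $\sum_{B\cup D}|h-\ell|\lesssim\mathcal E$. Properties (i) and (iii) give $\sum_A|h|\lesssim\mathcal E$. Lemma 7 bounds the sum of $b$, using $\mu\ge c|D|\pi$ and (iii). This proves (3).

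A cell of $A\cup B\cup D$ contains at most $|h|+2b$ points of $S\triangle S_u$. Any other cell contains exactly $h$ of them. This gives (4).

For (5), write
$$|S_u|-|S|=\sum_Fh(F)=\int\Delta\,d\mu+\sum_F(1-W(F))h(F)\ge c\,\mathcal E-\sum_{F\notin\mathcal Z}|W(F)-1|\,|h(F)|.$$
By (ii) and (3), the last sum is at most $o(1)\mathcal E+O(\rho Mn^{d-2})$.

We turn to (6). The family $B$ is indexed by a set containing a lattice cube of side $\gtrsim n$. By equivalence of norms on affine functions,
$$|\varphi|\gtrsim M\text{ on a proportion }\gtrsim1\text{ of }B.\tag{7}$$
Since $|h|\le n$ and $\mathcal E\lesssim n^d$, this gives $M\lesssim n$. So we may assume that $M$ exceeds a large constant times $1+\mathcal E/n^{d-1}$, as otherwise (6) is immediate.

Let $v_1,v_2\in\mathbb R^{d-1}$ be the multiples of $\mathbf 1$ on the level-zero hyperplanes $s(v)=u-1$ and $s(v)=2u-n-1$. If $\eta>0$ is a small constant, then:

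- every lattice point $v$ within $2\eta n$ of $v_1$ lies in $\gtrsim n^{d-1}$ triples $(v^-,y^-,z^+)$ with $y^-\in B$ and $z^+\in D$;
- every lattice point $v$ within $2\eta n$ of $v_2$ lies in $\gtrsim n^{d-1}$ triples $(x^-,y^-,v^+)$ with $x^-,y^-\in B$.

Indeed, the limiting rows are $(\frac\sigma{d-1},\dots,\frac\sigma{d-1},0)$ and $(\frac{d-2\sigma}{d-1},\dots,\frac{d-2\sigma}{d-1},0)$. Their entries are below $1$. So each extends to a real table whose other rows lie in $(0,1)^d$, and these rows can be perturbed freely.

Consider the discs of radius $\eta n$ about $v_1$ and $v_2$ in the two hyperplanes; for $d=2$ they are points. Suppose $\varphi$ vanishes on the first and $\psi$ on the second. Then $\lambda=\lambda_0\mathbf 1$ and
$$\lambda_0(u-1)+\tau=0=\lambda_0(2u-n-1)+2\tau,$$
so $\lambda=0$ and $\tau=0$. The same holds in the rescaled limit. By equivalence of norms, $|\varphi|\gtrsim M$ somewhere on the first disc, or $|\psi|\gtrsim M$ somewhere on the second.

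We treat the first case; the second is identical with the roles of the cells exchanged. There is a ball of radius $\asymp n$, centred on the disc and within $2\eta n$ of $v_1$, on which $\varphi$ has constant sign and $|\varphi|\ge c_1M$. Put $r=c_2M$, with $c_2>0$ small.

If $\varphi<0$ on the ball, take its $\gtrsim rn^{d-2}$ lattice points of level in $[1,r]$. Their cells lie in $B$ and satisfy $h\ge-g^*\ge-r$. So $|h-\ell|\gtrsim M$ on each, and (3) gives (6).

If $\varphi>0$, take its $\gtrsim rn^{d-2}$ lattice points $v$ of level in $[-r,-1]$. Then $v^-\in\mathcal Z$. For each triple $(v^-,y^-,z^+)$ as above, $\Delta\ge0$ and $\varphi(v)+\varphi(y)+\psi(z)=0$. Hence
$$h(v^-)\ge-r+\varphi(v)-|h-\ell|(y^-)-|h-\ell|(z^+).$$
Averaging gives $h(v^-)\ge c_1M-r-O(\mathcal E/n^{d-1})\gtrsim M$. Summing over $v$ gives (6). ∎

## 5. Proofs of Theorems 1 and 2

We need a simple count. Let $1\le r_i\le n$ be integers, and suppose that $t\gtrsim n$ and $\sum r_i-t\gtrsim n$. Then
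$$\Big|\Big\{y\in\prod_i[r_i]:s(y)=t\Big\}\Big|\asymp\frac1n\prod_ir_i.\tag{8}$$
Let $r_1\asymp n$ be the largest side. The upper bound holds because $y_2,\dots,y_d$ determine $y_1$. For the lower bound, choose each $y_i$ with $i\ge2$ within $\eta n$ of $tr_i/\sum_jr_j$. For a small constant $\eta$, the resulting $y_1$ lies in $[r_1]$.

### Proof of Theorem 2

We may assume that $\delta$ is small, by enlarging $C$. For $d=2$, Theorem A then gives $0.7n\le s\le1.7n$ on $S$. Apply Proposition 8 with $u=\lfloor\sigma n\rfloor$. By (5) and (6), $M^2\lesssim\delta n^2+M+1$. Hence
$$M\lesssim\sqrt\delta\,n,\qquad\mathcal E\lesssim\delta n^d.\tag{9}$$
Now (4) gives the bound on $|S\triangle S_u|$.

Let $R=\lceil\max|\ell|\rceil+1\lesssim\sqrt\delta\,n$, and let $I=\{x\in[n]^d:u+R\le s(x)\le2u-R\}$. Cells of $A$ avoid $I$. A cell of $B\cup D$ contains at most $b+(h-R+1)_+\le b+|h-\ell|$ points of $I\setminus S$. Any other cell contains at most $h$ of them. By (3),
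$$|I\setminus S|\lesssim\delta n^d.$$

Let $x\in S$ have $\Pi_-(x)>0$ and $s(x)=u-t$ with $t\ge4R$. Consider all $y\in\prod[n-x_i]$ with $u+R\le s(y)\le u+t-R$. By (8) there are $\gtrsim t\,\Pi_-(x)n^{d-1}$ of them. Both $y$ and $x+y$ lie in $I$, and one of them is not in $S$. Each point lies in at most two such pairs. So $t/n\lesssim\delta/\Pi_-(x)$.

Similarly, let $z\in S$ have $\Pi_+(z)>0$ and $s(z)=2u+t$ with $t\ge4R$. Note that $t\le dn-2u<u$. Use the pairs $y,z-y$, with $y\in\prod[z_i-1]$ and $s(y)$ in the same range. This gives $t/n\lesssim\delta/\Pi_+(z)$.

For $d=2$ we have $\Pi_-\gtrsim1$ where $s<\sigma n$, and $\Pi_+\gtrsim1$ where $s>2\sigma n$. So these terms are absorbed by $C\sqrt\delta$. ∎

### Proof of Theorem 1

Take $\delta=c_0/n$ in (9), with $c_0$ a small constant. The implicit constants below do not depend on $c_0$. We have $M\lesssim\sqrt n$, so $\|\lambda\|_\infty=o(1)$. By (3), the average of $|h-\varphi|$ over $B$ is $O(c_0)$.

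Now we use that $h$ is integer-valued. A long arithmetic progression with $N$ terms and difference $\beta=o(1)$ has average distance $\gtrsim\min(1,N|\beta|)$ from $\mathbb Z$. Apply this to $\varphi$ along the axis-parallel lines of a cube of side $\asymp n$ in $B$. It gives $n\|\lambda\|_\infty\lesssim c_0$. So there is an integer $t=O(\sqrt n)$ such that $|h-t|$ has average $O(c_0)$ over $B$. Hence $h=t$ on all but a proportion $O(c_0)$ of $B$.

Apply Proposition 8 again with $u'=u+t$, marking the new objects with primes. On $B\cap B'$ we have $h'=h-t$, and $|B'\setminus B|=o(n^{d-1})$. So $h'=0$ on all but a proportion $O(c_0)$ of $B'$. For small $c_0$, (7) and (3) give
$$M'n^{d-1}\lesssim\mathcal E'.$$
As $\rho'=O(\sqrt n)$, the last term in (5) is at most $o(1)\mathcal E'$. Therefore $\mathcal E'\lesssim|S_{u'}|-|S|$. By (4),
$$|S\triangle S_{u'}|\lesssim|S_{u'}|-|S|.$$
This is the main assertion. If $S$ is a largest sum-free set, it forces $S=S_{u'}$. From now on write $u$ for $u'$.

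We next compute $|S_u|$. Let $N(t)$ be the number of $x\in[q]^d$ with $s(x)\le t$. Then
$$|S_u|=n^d-N(u-1)-N(d(n+1)-2u),$$
$$N(t)=\sum_{0\le j\le t/q}(-1)^j\binom dj\binom{t-jq}d=q^d\int_0^{(t-(d-1)/2)/q}f_d+O(n^{d-2}).$$
The two upper limits of integration are $\alpha=(u-\frac{d+1}2)/q$ and $d-2\alpha+\frac{d-1}{2q}$. The function $\int_\alpha^{2\alpha}f_d$ has second derivative $4f_d'(2\sigma)-f_d'(\sigma)<0$ at its maximum. So for $u=\sigma n+t$ with $|t|\le cn$, Taylor expansion gives
$$|S_u|=c_dn^d+b_dn^{d-1}-\Theta(t^2n^{d-2})+O\big((1+|t|)n^{d-2}\big).\tag{10}$$
This locates the optimal $u$ and proves the expansion of $\mathrm{ex}_d(n)$.

For $d=2$, the set $S_u$ is the stripe $u\le s<2u$, and
$$|S_u|=\frac{3n(n+1)}5-\frac{(5u-4n-\frac92)^2-\frac14}{10}.$$
The least value of the last fraction is $0$, $\frac15$ or $\frac35$. So the maximum is $\lfloor3n(n+1)/5\rfloor$. It is attained by two values of $u$ if $n\equiv2\pmod5$, and by one otherwise.

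Finally, let $d=2$ and suppose $x\in S\setminus S_u$. By (8), there are $\gtrsim n$ points $y$ with $s(y)=u$ such that $x+y\in S_u$ (if $x\in L_u$) or $x-y\in S_u$ (if $x\in H_u$). So $|S_u\setminus S|\gtrsim n$. This contradicts $|S\triangle S_u|\lesssim c_0n$. ∎

### Sharpness of Theorem 2

Let $Cn^{-2}\le\delta\le c$. By (10), moving $u$ from its optimal value by $c\sqrt\delta\,n$, in either direction, costs at most $\delta n^d$ points. So the terms $\sqrt\delta$ are needed.

Now let $u$ be optimal, and let $x\in L_u$ have $s(x)=u-t$. Add $x$ to $S_u$. Delete $2x$ and all $y\in\prod[n-x_i]$ with $u\le s(y)<u+t$. The result is sum-free, and the net loss is $O(t\,\Pi_-(x)n^{d-1})$. This is at most $\delta n^d$ when $t/n\le c\delta/\Pi_-(x)$.

For $z\in H_u$ with $s(z)=2u+t$, add $z$ and delete all $y\in\prod[z_i-1]$ with $u\le s(y)\le u+t$. The loss is $O((t+1)\Pi_+(z)n^{d-1})$. So the terms $\delta/\Pi_\pm$ also have the right order.

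## 6. Proof of Theorem 3

The subsets of an optimal $S_u$ give the lower bound, and the case $d=2$ is Ghosal's theorem. So let $d\ge3$. The idea of recording the extreme points of each fibre comes from [G], as does the first estimate below. We give a different proof, which also covers the case of equal summands.

**Lemma 9.** *Let $X,Y$ range over subsets of $\{0,\dots,r\}$ containing $0$, and put $e(X,Y)=|(X+Y)\cap[0,r]|$. For some absolute $\eta>0$,*
$$\sum_{X,Y:\ r+1\notin X+Y}2^{-e(X,Y)}\lesssim2^{(1-\eta)r},\qquad\sum_{X:\ r+1\notin X+X}2^{-e(X,X)/2}\lesssim2^{(1-\eta)r/2}.$$

*Proof.* For a graph $G$, let $i(G)=\sum_I2^{-|I|/2}$, summed over independent sets $I$. We use two known inequalities for the independence polynomial.

- If $G$ is $K$-regular and bipartite with $2N$ vertices, then $i(G)\le\big(2^{1/K}(1+2^{-1/2})\big)^N$ (Galvin and Tetali [GT]).
- Every simple graph satisfies $i(G)^2\le i(G\times K_2)$, where $G\times K_2$ is its bipartite double cover (Zhao [Z]).

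Fix a large $K$, and split $\{0,\dots,r\}$ into $K$ nearly equal intervals. Let $t$ be the end of the last interval that contains at least $K$ integers outside $X+Y$, and let $J$ be a set of $K$ of them. Put $t=0$ if there is no such interval. There are $O((r+1)^K)$ choices of $(t,J)$. Since $X\cup Y\subseteq X+Y$,
$$e(X,Y)\ge\tfrac12\big(|X\cap[0,t]|+|Y\cap[0,t]|\big)+r-t-K^2.$$

There are $3^r$ pairs with $r+1\notin X+Y$. So those with $t\le r/4$ contribute $O(3^r2^{-3r/4})=O(1.8^r)$.

For $t>r/4$, put $N=t+\lceil r/K\rceil+3$. Join $x$ and $y$ in two copies of $\mathbb Z_N$ when $x+y\in J$ modulo $N$. This graph is $K$-regular, and $X\cap[0,t]$ and $Y\cap[0,t]$ together form an independent set. So each $(t,J)$ contributes
$$\lesssim2^{r-t}\big(2^{1/K}(1+2^{-1/2})\big)^N.$$
For large $K$ this is exponentially smaller than $2^r$.

For the second sum, both bounds are replaced by their square roots. There are at most $3^{r/2}$ sets $X$. For $t>r/4$, apply Zhao's inequality to the graph on one copy of $\mathbb Z_N$, after deleting the vertices with loops. ∎

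Take $u=\lfloor\sigma n\rfloor$. Let $\mathcal T$ be the set of all tables $\widehat T_j(x)$ from Step 5 of Theorem 5, viewed as triples in $B\times B\times D$. Each cell lies in $O(1)$ of them. By Theorem 5(b) and Proposition 6, we may choose $\mu$ so that $\mu(T)\gtrsim1$ for every $T\in\mathcal T$. Its total mass is $|\mu|=O(n^{d-1})$.

Let $S$ be a uniformly random sum-free set, with fibres $S_v\subseteq[n]$. Let $\mathbb H$ denote entropy in bits. Define the gaps
$$\alpha_v=\min(S_v\cup\{n+1\})-1,\qquad\beta_v=n-\max(S_v\cup\{0\}).$$
Let $\mathcal D$ record $\alpha_v$ for all fibres that avoid $H_u$, and $\beta_v$ for all fibres that avoid $L_u$. For a tight triple $T=(x,y,z)$, it determines $\Gamma_T=\alpha_x+\alpha_y+\beta_z-n$. Put
$$\Phi=\int\mathbb E|\Gamma_T|\,d\mu+\sum_{v\in\mathcal Z}\mathbb E(\alpha_v+\beta_v).$$

**The entropy of $S$ given $\mathcal D$.** Let $\mathbb H_T=\mathbb H(S_x,S_y,S_z\mid\mathcal D)$ if $x\ne y$. Let $\mathbb H_T=\mathbb H(S_x,S_z\mid\mathcal D)+\mathbb H(S_x\mid\mathcal D)$ if $x=y$. We claim that
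$$\mathbb H_T\le2n-\eta\,\mathbb E|\Gamma_T|+O(1).\tag{11}$$

Condition on a value of $\mathcal D$. If $\Gamma_T\ge-2$, the trivial bound $2n-\Gamma_T$ suffices. Otherwise all three fibres are nonempty. Let $a=\min S_x$, $b=\min S_y$ and $k=\max S_z$, and put $r=k-a-b-1=|\Gamma_T|-3$.

The sets $X=(S_x-a)\cap[0,r]$ and $Y=(S_y-b)\cap[0,r]$ contain $0$, and $r+1\notin X+Y$. Given $X$ and $Y$, the three fibres have at most $2^{n-a-r}$, $2^{n-b-r}$ and $2^{k-e(X,Y)}$ possibilities. For $x\ne y$, the first estimate of Lemma 9 gives (11). For $x=y$ we obtain the bound
$$2n-r+1+2\big(\mathbb H(X)-\tfrac12\mathbb E\,e(X,X)\big)\le2n-r+1+2\log_2\sum_X2^{-e(X,X)/2},$$
and the second estimate gives (11).

For $v\in\mathcal Z$ we have $\mathbb H(S_v\mid\mathcal D)\le n-\frac12\mathbb E(\alpha_v+\beta_v)$. The fractional form of Shearer's inequality, with (i) and (ii), now gives
$$\begin{aligned}\mathbb H(S\mid\mathcal D)&\le\int\mathbb H_T\,d\mu+\sum_v(1-W(v))_+\,\mathbb H(S_v\mid\mathcal D)\\&\le2n|\mu|+n\sum_{v\in\mathcal Z}(1-W(v))-c\Phi+O(n^{d-1}).\end{aligned}$$
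Every tight triple contains $2n+1$ points of $S_u$, counted with multiplicity. So by (ii), the first two terms sum to $|S_u|+O(n^{d-1})$. Thus
$$\mathbb H(S\mid\mathcal D)\le c_dn^d-c\Phi+O(n^{d-1}).\tag{12}$$

**The entropy of $\mathcal D$.** For any $\gamma>0$, an integer-valued random variable satisfies $\mathbb H(\xi)\le\gamma\,\mathbb E|\xi|+O_\gamma(1)$. We reveal $\mathcal D$ in three stages.

1. The gaps on $\mathcal Z$ cost at most $\gamma\Phi+O_\gamma(n^{d-1})$.

2. Given these, the recorded gap of $F\in A$ is determined by $\Gamma_T$, for any triple $T$ as in (iii). Averaging over such $T$, the gaps on $A$ cost at most $3\gamma\Phi+O_\gamma(n^{d-1})$.

3. Suppose a row $x$ is at sup-distance $t$ from its centre. The other rows of $\widehat T_j(x)$ are at distance at most $\frac35t+1$ from their centres, which is less than $t$ if $t>5/2$. By induction on $t$, the gaps $\alpha$ on $B$ and $\beta$ on $D$ are determined by $(\Gamma_T)_{T\in\mathcal T}$ and $O(1)$ central gaps. Since $\mu\gtrsim1$ on $\mathcal T$, they cost at most $O(\gamma)\Phi+O_\gamma(n^{d-1})$.

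So $\mathbb H(\mathcal D)\le O(\gamma)\Phi+O_\gamma(n^{d-1})$. Choose $\gamma$ small and add (12). This gives $\mathbb H(S)\le c_dn^d+O(n^{d-1})$. Since $S$ is uniform, Theorem 3 follows. ∎

## References

[C] P. J. Cameron, *Sum-free subsets of a square*, manuscript, 2002.

[ER] C. Elsholtz and L. Rackham, *Maximal sum-free sets of integer lattice grids*, J. London Math. Soc. (2) 95 (2017), 353–372.

[G] A. Ghosal, *On the number of sum-free subsets of the square grid*, arXiv:2510.15621.

[GT] D. Galvin and P. Tetali, *On weighted graph homomorphisms*, in Graphs, Morphisms and Statistical Physics, DIMACS Series 63 (2004), 97–104.

[KL] P. Keevash and J. Lim, *On the largest sum-free subset of the lattice cube*, arXiv:2605.00816.

[LS] S. Lepsveridze and Y. Sun, *Size of the largest sum-free subset of $[n]^3$ and $[n]^4$*, arXiv:2311.18289.

[LWWY] H. Liu, G. Wang, L. Wilkes and D. Yang, *Shape of the asymptotic maximum sum-free sets in integer lattice grids*, arXiv:2108.10526.

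[Z] Y. Zhao, *The number of independent sets in a regular graph*, Combin. Probab. Comput. 19 (2010), 315–320.
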